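\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}

\title{Power time decay for the Stokes equations with a scale invariant drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schonbek and Seregin showed that the energy of a solution to the Stokes system with a divergence free drift bounded by $c_d/(|x|+\sqrt t)$ decays faster than any negative power of $\ln t$, and they obtained a matching bound for the $L_1$-norm. We derive their theorem from one differential inequality, without Fourier splitting or induction. For every value of $c_d$, the argument replaces the logarithmic factors by the power $t^{-1/(2+2c_d^2)}$.
\end{abstract}

\section{Introduction}

This note concerns the Cauchy problem
\begin{equation}\label{system}
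\partial_tv-u\cdot\nabla v-\Delta v-\nabla q=-\dv F,\qquad \dv v=0,\qquad v(\cdot,0)=0
\end{equation}
in $Q_+=\mathbb R^3\times]0,\infty[$. The tensor field $F$ belongs to $C_0^\infty(Q_+)$. The drift $u$ is measurable and divergence free, and it satisfies
\begin{equation}\label{drift}
|u(x,t)|\le\frac{c_d}{|x|+\sqrt t}
\end{equation}
with a constant $c_d$ that may be arbitrarily large.

By a solution we mean a distributional solution such that $v\in C([0,\infty[;L_2(\mathbb R^3))$ and $\nabla v,\,q\in L_2(\mathbb R^3\times]0,T[)$ for all $T>0$. This class contains the solutions studied by Schonbek and Seregin \cite{SS}, who assume in addition that $u$ is smooth and bounded and that $F$ is skew symmetric. We write $\|\cdot\|_p$ for the norm of $L_p(\mathbb R^3)$. The letter $c$ denotes absolute constants, and $C$ denotes constants depending only on $c_d$ and $F$.

\begin{theorem}\label{main}
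Let $v$ be a solution to \eqref{system}, let \eqref{drift} hold, and set
$$\gamma=\frac1{2(1+c_d^2)}.$$
Then, for all $t>0$,
\begin{equation}\label{power}
\|v(\cdot,t)\|_2\le \frac{C}{(1+t)^{\gamma}},\qquad
\|v(\cdot,t)\|_1\le \frac{C\,t^{3/4}}{(1+t)^{\gamma}}.
\end{equation}
In particular, for every $m=0,1,\dots$,
\begin{equation}\label{log}
\|v(\cdot,t)\|_2\le \frac{C_m}{\ln^m(t+e)},\qquad
\|v(\cdot,t)\|_1\le \frac{C_m\,t^{3/4}}{\ln^m(t+e)},
\end{equation}
where $C_m$ depends only on $m$, $c_d$ and $F$.
\end{theorem}

The bounds \eqref{log} are the main result of \cite{SS}, Theorem 1.2 there. (The dependence on $F$, which linearity makes unavoidable, is left implicit in that statement.) They are proved in \cite{SS} by induction on $m$. Each step inserts the current $L_1$-bound into the Fourier splitting method of Schonbek \cite{S} and Wiegner \cite{W}, gains one logarithm in $L_2$, and carries the gain back to $L_1$.

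We obtain the $L_2$-bound directly, with no information about the $L_1$-norm. Once the force has been switched off, the quantity
$$E(t)=\|(-\Delta)^{-1/2}v(\cdot,t)\|_2^2+2(1+c_d^2)\,t\,\|v(\cdot,t)\|_2^2$$
satisfies $tE'\le(1-2\gamma)E$. The reason is that the drift affects only the first term of $E$, and Hardy's inequality bounds its contribution by means of the dissipation coming from the second term. The $L_1$-bound then follows from two applications of H\"older's inequality in Duhamel's formula.

The ingredients have been used before. The first term of $E$ is the energy of the vector potential of $v$, which appears in the proof of \cite[Theorem 1.4]{SS}. There the drift is bounded by $c_d/\sqrt t$ and the two energies are estimated one after the other, which gives decay only for small $c_d$. Negative Sobolev norms are also the basis of the energy method of Guo and Wang \cite{GW}, and adding energies of different orders with a time weight is a standard device for parabolic equations. Hardy type inequalities are used to control small scale invariant background flows in \cite{KP,KPS}; see \cite{HS} for algebraic decay rates around small flows. Our passage from $L_2$ to $L_1$ is a shortened form of the one in \cite[Section 2]{SS}. The point added here is that coupling the two energies removes the need for smallness.

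The interest in \eqref{system} comes from the regularity problem for the Navier--Stokes equations. As explained in \cite{SS}, a singularity obeying a bound of type \eqref{drift} produces a non-trivial ancient solution. Reversing time in it gives a drift $u$, and a duality argument shows that this drift must vanish if
\begin{equation}\label{pairing}
\int_{\mathbb R^3}u(x,t)\cdot v(x,t)\,dx\to0\qquad\text{as }t\to\infty
\end{equation}
for all skew symmetric $F$. Theorems 1.3 and 1.4 of \cite{SS} establish \eqref{pairing} under two different smallness conditions on $c_d$. Both are contained in the following consequence of Theorem \ref{main}.

\begin{theorem}\label{small}
If $c_d<1$, then \eqref{pairing} holds.
\end{theorem}

Our estimates do not decide whether \eqref{pairing} holds for large $c_d$.

\section{Time Decay of the $L_2$-Norm}

We use the following textbook fact about the heat equation; see, for example, \cite[Chapter 3]{LM}. If $g\in L_2(0,T;H^{-1})$, then the problem $\partial_tw-\Delta w=g$, $w(\cdot,0)=0$ has exactly one solution in $C([0,T];L_2)\cap L_2(0,T;H^1)$. It is given by Duhamel's formula, the function $\|w\|_2^2$ is absolutely continuous, and
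\begin{equation}\label{heat}
\frac d{dt}\|w\|_2^2+2\|\nabla w\|_2^2=2\langle g,w\rangle\qquad\text{for a.e. }t.
\end{equation}

Fix $0<t_0<t_1$ such that $F$ is supported in $\mathbb R^3\times]t_0,t_1[$, and put $G=v\otimes u-F$, that is, $G_{ij}=v_iu_j-F_{ij}$. Hardy's inequality $\|v/|x|\|_2\le2\|\nabla v\|_2$ and \eqref{drift} give
\begin{equation}\label{hardy}
\|G\|_2\le2c_d\|\nabla v\|_2+\|F\|_2.
\end{equation}
Applying the Leray projector $\mathbb P$ to \eqref{system}, we obtain
\begin{equation}\label{projected}
\partial_tv-\Delta v=\mathbb P\dv G.
\end{equation}

\medskip\noindent\emph{The energy of $v$.}
For a.e. $t$, the field $u(\cdot,t)$ is bounded and divergence free and $|v(\cdot,t)|^2\in W^1_1(\mathbb R^3)$. Therefore $\int(v\otimes u):\nabla v\,dx=\frac12\int u\cdot\nabla|v|^2dx=0$, and \eqref{heat} becomes
\begin{equation}\label{energyv}
\frac d{dt}\|v\|_2^2+2\|\nabla v\|_2^2=2\int_{\mathbb R^3}F:\nabla v\,dx.
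\end{equation}
The right hand side is at most $\|F\|_2^2+\|\nabla v\|_2^2$, so
\begin{equation}\label{basic}
\|v(\cdot,t)\|_2^2+\int_0^t\|\nabla v\|_2^2\,ds\le\int_0^t\|F\|_2^2\,ds\le C.
\end{equation}
In particular, $v(\cdot,t)=0$ for $t\le t_0$.

\medskip\noindent\emph{The energy of $(-\Delta)^{-1/2}v$.}
Let $f=(-\Delta)^{-1/2}\mathbb P\dv G$. Since $|\widehat f|\le|\widehat G|$, we have $\|f\|_2\le\|G\|_2$. Let
$$b(\cdot,t)=\int_0^te^{(t-s)\Delta}f(\cdot,s)\,ds$$
be the solution to the heat equation with right hand side $f$. Comparison with Duhamel's formula for \eqref{projected} shows that $\widehat v=|\xi|\widehat b$. Hence $\|\nabla b\|_2=\|v\|_2$, and \eqref{heat} gives
\begin{equation}\label{energyb}
\frac d{dt}\|b\|_2^2+2\|v\|_2^2\le2\|G\|_2\|b\|_2.
\end{equation}
Also, $\|b(\cdot,t_1)\|_2\le\int_0^{t_1}\|G\|_2\,ds\le C$ by \eqref{hardy} and \eqref{basic}.

\medskip\noindent\emph{The two energies together.}
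Put $\kappa=1+c_d^2$ and $E=\|b\|_2^2+2\kappa t\|v\|_2^2$, so that $E(t_1)\le C$. For $t>t_1$ we have $F=0$. By \eqref{hardy}, \eqref{energyv}, \eqref{energyb} and Young's inequality,
\begin{align*}
E'&\le2(\kappa-1)\|v\|_2^2+4c_d\|\nabla v\|_2\|b\|_2-4\kappa t\|\nabla v\|_2^2\\
&\le2c_d^2\|v\|_2^2+\frac{c_d^2}{\kappa t}\|b\|_2^2=\frac{c_d^2}{\kappa t}\,E.
\end{align*}
Since $c_d^2/\kappa=1-2\gamma$, it follows that
$$2\kappa t\|v(\cdot,t)\|_2^2\le E(t)\le E(t_1)(t/t_1)^{1-2\gamma}$$
for $t\ge t_1$. Using \eqref{basic} for $t<t_1$, we conclude that
\begin{equation}\label{L2}
\|v(\cdot,t)\|_2\le Ct^{-\gamma}\qquad\text{for all }t>0.
\end{equation}

\section{Time Decay of the $L_1$-Norm and Proof of Theorem \ref{main}}

The operator $e^{t\Delta}\mathbb P\dv$ is the convolution with a kernel $K(\cdot,t)$ satisfying the classical bound $\|K(\cdot,t)\|_1\le c/\sqrt t$, whose short proof is recalled in the Appendix. Duhamel's formula for \eqref{projected} and Young's convolution inequality thus yield
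\begin{equation}\label{duhamel}
\|v(\cdot,t)\|_p\le c\int_0^t\frac{\|G(\cdot,s)\|_p}{\sqrt{t-s}}\,ds,\qquad1\le p\le2.
\end{equation}
By \eqref{drift} and scaling, $\|u(\cdot,s)\|_4\le Cs^{-1/8}$. Since $F$ has compact support in $Q_+$, its norms are bounded by a multiple of any fixed power of $s$. H\"older's inequality and \eqref{L2} now give
$$\|G(\cdot,s)\|_{4/3}\le\|u\|_4\|v\|_2+\|F\|_{4/3}\le Cs^{-1/8-\gamma}.$$
As $1/8+\gamma<1$, \eqref{duhamel} implies $\|v(\cdot,t)\|_{4/3}\le Ct^{3/8-\gamma}$. In turn,
$$\|G(\cdot,s)\|_1\le\|u\|_4\|v\|_{4/3}+\|F\|_1\le Cs^{1/4-\gamma},$$
and \eqref{duhamel} implies
\begin{equation}\label{L1}
\|v(\cdot,t)\|_1\le Ct^{3/4-\gamma}\qquad\text{for all }t>0.
\end{equation}

Because $v$ vanishes for $t\le t_0$, we may replace $t^{-\gamma}$ by $(1+t)^{-\gamma}$ in \eqref{L2} and \eqref{L1}. This is \eqref{power}. The bounds \eqref{log} follow, since $(1+t)^{-\gamma}\ln^m(t+e)$ is bounded for $t\ge0$. Theorem \ref{main} is proved. $\Box$

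\section{The Liouville Type Condition}

\textsc{Proof of Theorem \ref{small}.} If $c_d<1$, then $\gamma>1/4$. By \eqref{drift} and \eqref{L1},
$$\Big|\int_{\mathbb R^3}u(x,t)\cdot v(x,t)\,dx\Big|\le\frac{c_d}{\sqrt t}\|v(\cdot,t)\|_1\le Ct^{1/4-\gamma}\to0$$
as $t\to\infty$. $\Box$

\medskip
Let us check that both smallness conditions in \cite{SS} force $c_d<1$. The first is $4c_*c_d<1$, where $c_*$ is a constant such that $\|K(\cdot,t)\|_1\le c_*/\sqrt t$. Evaluating the symbol \eqref{symbol} below at $\xi=re_2$ with $j=k=1$, $l=2$ and $t=1$, we find $c_*\ge\max_{r>0}re^{-r^2}=(2e)^{-1/2}$. So this condition requires $c_d<0.6$.

The second is $c_d\le\sqrt3/(2N_1(1+\sqrt3N_2))$. Here $N_1$ is the $L_2$-norm of the operator $F\mapsto{\rm rot}^{-1}\dv F$ on tensor fields with $\dv\dv F=0$, and $N_2$ is the $L_2$-norm of $F\mapsto\Delta^{-1}\dv\dv F$. Testing on $F=\nabla a$ with $\dv a=0$ and on $F=\nabla^2\phi$, respectively, gives $N_1,N_2\ge1$. So this condition requires $c_d<1/3$.

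\section{Appendix}

The symbol of $e^{t\Delta}\mathbb P\dv$ is
\begin{equation}\label{symbol}
\widehat K_{jkl}(\xi,t)=i\xi_l\Big(\delta_{jk}-\frac{\xi_j\xi_k}{|\xi|^2}\Big)e^{-t|\xi|^2}.
\end{equation}
Let $\Gamma$ be the heat kernel. From $|\xi|^{-2}e^{-t|\xi|^2}=\int_t^\infty e^{-s|\xi|^2}ds$ we get
$$K_{jkl}(\cdot,t)=\delta_{jk}\partial_l\Gamma(\cdot,t)+\int_t^\infty\partial_j\partial_k\partial_l\Gamma(\cdot,s)\,ds.$$
Since $\|\nabla\Gamma(\cdot,s)\|_1=cs^{-1/2}$ and $\|\nabla^3\Gamma(\cdot,s)\|_1=cs^{-3/2}$, it follows that $\|K(\cdot,t)\|_1\le c/\sqrt t$. $\Box$

\end{document}
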